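# Harmonics and the Higgs Coupling to Gluons in Composite Models

Claude

*Autonomous unpublished manuscript*

## Abstract

In composite Higgs models with partial compositeness, the $Hgg$ coupling is known, for the smallest fermion representations, to be suppressed and independent of the top partner spectrum whenever a single invariant generates the top mass. We solve the problem for all representations of $SO(5)$. A spectrum-independent top-sector coupling is always suppressed and is quantized, $\kappa_g\simeq 1-(n^2+3n-1)v^2/6f^2$ with $n$ a positive integer. We list the embeddings for which this happens and give a closed formula for all others. Including bottom partners, we determine exactly which embeddings allow an enhancement. We then show that the link between a single invariant and suppression holds on an irreducible compact symmetric coset if and only if the coset is four-dimensional. On every larger one, the correction can take any value while remaining independent of the spectrum. Explicit models are given.

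## 1 Introduction

A Higgs that is a pseudo Nambu-Goldstone boson (PNGB) of a strong sector is naturally lighter than the other resonances [1]. The Standard Model (SM) quarks can then obtain their masses by mixing with composite fermions [2]. These partners are colored, so they enter gluon fusion, and one would like to know what the $Hgg$ coupling says about them.

The first calculations found a suppression that does not depend on the partner masses [3, 4]. Azatov and Galloway [5] traced this to a factorization of the top mass determinant, which holds when the spurions admit a single invariant. They found two ways to enhance the coupling: a second invariant, which risks Higgs-mediated flavor violation [6], and light bottom partners. Montull, Riva, Salvioni and Torre [7] extended the analysis to general resonance Lagrangians for $SO(5)/SO(4)$. They tabulated the coupling for the $\mathbf 1,\mathbf 5,\mathbf{10},\mathbf{14}$, and observed that single-invariant models give a suppression. Later studies [8–11] treat these and other small representations case by case.

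To our knowledge, it has not been established which embeddings have a single invariant, whether these must suppress the coupling, or whether the pattern survives on other cosets. We answer all three questions. Our starting point is that the set of possible mass determinants is closed under the Laplacian of the coset, so a single invariant must be a harmonic. Harmonic analysis was applied to PNGB potentials in [12], where Gegenbauer polynomials appear for a related reason. Here it is applied to the mass determinant, and the relevant representation is deduced from the embedding.

Section 2 fixes the setup, and Section 3 introduces the Laplacian. Section 4 classifies the embeddings for $SO(5)/SO(4)$. Section 5 presents single-invariant models with an enhanced coupling and then treats general symmetric cosets. We conclude in Section 6.

## 2 Partial Compositeness on a General Coset

### 2.1 The Goldstone Sector

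The strong sector breaks a compact group $G$ to $H$ and has an unbroken $U(1)_X$. The Goldstone matrix is $U=\exp(i\pi^aT_a/f)$ [13], and the $\pi^a$ include the Higgs doublet. Along the physical Higgs direction, $U=e^{i\theta T}$ with $\theta=h/f$. Any further Goldstone fields are set to zero.

We define $v=2m_W/g$ and $\xi=v^2/f^2$. For $SO(5)/SO(4)$, $v=f\sin\theta$. As in [5], the vacuum angle is an input.

### 2.2 The Quark Sector

The fields $q_L$ and $t_R$ are embedded as vectors $|q^\alpha\rangle$ and $|t\rangle$ in representations $R_L$ and $R_R$ of $G$, with representation matrices $D_L$ and $D_R$. Collecting any number of resonances in $\Psi$, the mass terms are

$$
-\mathcal L=\bar\Psi_LM\Psi_R+\bar q_{L\alpha}\langle q^\alpha|D_L(U)A_L\Psi_R+\bar\Psi_LA_RD_R(U)^\dagger|t\rangle\,t_R+\text{h.c.}\tag{1}
$$

The matrices $M$, $A_L$ and $A_R$ commute with $H\times U(1)_X$. We neglect the mixings of the other SM fermions and all other sources of $G$ breaking. A fully composite singlet $t_R$ corresponds to trivial $R_R$ [7].

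## 3 $Hgg$ from the Coset Laplacian

We work at one loop, for a Higgs much lighter than the top and its partners. Let $\kappa_g$ be the CP-even coupling in units of the SM top loop. It follows from the low-energy theorem [14], and derivative couplings of the resonances do not affect it [7].

The determinant of the charge $2/3$ mass matrix is a constant times the upper component $m$ of the doublet

$$
m_Y^\alpha(U)=\langle q^\alpha|D_L(U)\,Y\,D_R(U)^\dagger|t\rangle,\qquad Y=A_LM^{-1}A_R .\tag{2}
$$

The product of the squared masses of the heavy charge $-1/3$ states is a constant times

$$
Z=1+\langle b_L|D_L(U)\,W\,D_L(U)^\dagger|b_L\rangle,\qquad W=A_L(M^\dagger M)^{-1}A_L^\dagger .\tag{3}
$$

States of other charges do not mix and do not contribute. This gives the known expression [5, 7, 9]

$$
\kappa_g=\kappa_g^t+\kappa_g^b,\qquad \kappa_g^t=v\,\partial_h\log|m|,\qquad \kappa_g^b=\tfrac12v\,\partial_h\log Z .\tag{4}
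$$

Whenever $m'(0)\neq0$, so that the SM is recovered as $\xi\to0$, we write

$$
\kappa_g^t=1-\Delta\,\xi+O(\xi^2).
$$

The strong sector enters $m$ only through $Y$, an $H$-invariant map from $R_R$ to $R_L$. Every such map can occur. This is true even in the two-site models of [5]: take $\Psi$ in $R_L\oplus R_R$, so that $Y$ is the off-diagonal block of $M^{-1}$.

We call an embedding *rigid* if the functions $m_Y$ span a one-dimensional space. This is the single-invariant condition of [5], and it makes $\kappa_g^t$ independent of the spectrum. Embeddings for which all $m_Y$ vanish are discarded.

The Laplacian on $G/H$ is $\nabla^2F(U)=\sum_a\partial_s^2F(Ue^{isT_a})|_{s=0}$, summed over the broken generators. Applied to Eq. (2), it gives

$$
-\nabla^2m_Y=m_{\mathcal CY},\qquad \mathcal CY=\sum_a[T_a,[T_a,Y]],\tag{5}
$$

where $[T,Y]$ stands for $T^LY-YT^R$. Since $Y$ commutes with $H$, the sum can be extended to all generators. Thus $\mathcal C$ is the quadratic Casimir of $G$ acting on maps from $R_R$ to $R_L$. It is Hermitian and preserves the $H$-invariant maps.

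Decomposing $Y$ into eigenvectors of $\mathcal C$ therefore splits $m_Y$ into eigenfunctions of $\nabla^2$, and each of them can be varied independently. In particular, *the mass function of a rigid embedding is an eigenfunction of the coset Laplacian.*

## 4 The Minimal Coset

### 4.1 Toy Examples

Write a point of $SO(5)/SO(4)=S^4$ as a unit vector $x$ with $x_5=\cos\theta$, and let $\tilde x^\alpha$ be the conjugate doublet formed from $x_1,\dots,x_4$.

For $(R_L,R_R)=(\mathbf5,\mathbf1)$ the mass function is $\tilde x^\alpha$, and for $(\mathbf5,\mathbf5)$ it is $\tilde x^\alpha x_5$. These are spherical harmonics of degrees 1 and 2. For $(\mathbf{14},\mathbf5)$ there are two invariants, $\tilde x^\alpha$ and $\tilde x^\alpha x_5^2$. They recombine into the harmonics $\tilde x^\alpha$ and $\tilde x^\alpha(7x_5^2-1)$, of degrees 1 and 3.

### 4.2 Top Partners and Quantized Couplings

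Now let $R_L$ and $R_R$ be arbitrary, and possibly reducible. The group $SU(2)_L$ acts transitively on each three-sphere of constant $\theta$, and charge conservation removes the lower component of $m^\alpha$ in unitary gauge. Hence $m^\alpha=m(\theta)\,\tilde x^\alpha/\sin\theta$.

The angular factor has eigenvalue 3 on $S^3$, so an eigenfunction with eigenvalue $\mu$ obeys

$$
-m''-3\cot\theta\,m'+\frac{3m}{\sin^2\theta}=\mu\,m .\tag{6}
$$

Setting $m=\sin\theta\,P(x_5)$ gives Gegenbauer's equation,

$$
(1-x_5^2)P''-6x_5P'+(\mu-4)P=0 .\tag{7}
$$

The regular solutions are $P_n=C^{(5/2)}_{n-1}(x_5)/C^{(5/2)}_{n-1}(1)$, with $\mu_n=n(n+3)$ and $n\ge1$. Every mass function therefore has the form

$$
m=\sin\theta\sum_{n\in\mathcal N}a_nP_n(\cos\theta),\tag{8}
$$

where the embedding fixes the finite set $\mathcal N$ and the $a_n$ are free.

Evaluating Eq. (7) at $x_5=1$ gives $P_n'(1)=(\mu_n-4)/6$. Inserting Eq. (8) into Eq. (4), we obtain

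$$
\Delta=\frac16\left(\mathrm{Re}\,\frac{\sum_n\mu_na_n}{\sum_na_n}-1\right).\tag{9}
$$

There are only two possibilities. *If $\mathcal N$ has more than one element, $\Delta$ takes every real value as the spectrum is varied. Otherwise the embedding is rigid, and*

$$
\boxed{\ \Delta=\frac{n^2+3n-1}{6}=\frac12,\ \frac32,\ \frac{17}6,\ \frac92,\ \dots\ }\tag{10}
$$

A spectrum-independent top-sector coupling is thus always suppressed at order $\xi$.

The statement extends to finite $\xi$. The zeros $z_1,\dots,z_{n-1}$ of $P_n$ lie in $(-1,1)$, and $\sum_k(1-z_k)^{-1}=P_n'(1)$. From $\theta=0$ up to the first zero of the top mass,

$$
\kappa_g^t=\cos\theta-\sum_k\frac{\sin^2\theta}{\cos\theta-z_k}\ \le\ \cos\theta-\frac{(n-1)(n+4)}6\,\xi .\tag{11}
$$

In this range the signed coupling never exceeds the $HWW$ modifier $\cos\theta$. The cases $n=1,2$ are the familiar $\sqrt{1-\xi}$ and $(1-2\xi)/\sqrt{1-\xi}$. The next one is $\sqrt{1-\xi}\,(6-21\xi)/(6-7\xi)$.

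### 4.3 The Determinant for Arbitrary Representations

We next evaluate Eq. (9) for irreducible $R_L=[a,b]$ and $R_R=[a',b']$, with Casimirs $C_L$ and $C_R$. The notation and group theory are collected in Appendix A.

Each $SO(4)$ multiplet is a site $r=(k_1,k_2)$ of a square lattice, with dimension $d_r$ and Casimir $c_r$. The broken generators connect nearest neighbors $r\sim s$, with reduced matrix elements $\tau^{L}_{rs}$ and $\tau^R_{rs}$. The multiplets common to $R_L$ and $R_R$ fill the rectangle

$$
S:\qquad \max(b,b')\le k_1\le\min(a,a'),\qquad |k_2|\le\min(b,b') .\tag{12}
$$

By Schur's lemma, $Y=\sum_{r\in S}y_rI_r$, where $I_r$ identifies the two copies of $r$. We set $y_r=0$ outside $S$. Expanding the double commutator in Eq. (5) gives

$$
(\mathcal CY)_r=(C_L+C_R-2c_r)\,y_r-\frac2{d_r}\sum_{s\sim r}\tau^L_{rs}\tau^R_{rs}\,y_s .\tag{13}
$$

The singlet $t_R$ necessarily sits at $r_t=(b',b')$. In this subsection and the next, we make the usual assumption that $q_L$ lies in a single $SO(4)$ multiplet $r_q$.

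From Eq. (2), $m'(0)=i\langle q|[T,Y]|t\rangle$. This also equals $\sum_na_n$, so it cannot vanish for all $Y$. The sites $r_q$ and $r_t$ must therefore be neighbors. Up to a fixed nonzero Clebsch–Gordan coefficient, $m'(0)$ is

$$
\ell(Y)=\tau_L\,y_t-\tau_R\,y_q ,\tag{14}
$$

where $\tau_{L,R}$ refer to the link between $r_q$ and $r_t$. By Eq. (5), $\sum_n\mu_na_n$ is the same multiple of $\ell(\mathcal CY)$. Hence

$$
\boxed{\ \Delta=\frac16\left(\mathrm{Re}\,\frac{\ell(\mathcal CY)}{\ell(Y)}-1\right)\ }\tag{15}
$$

Equations (13)–(15) and (A.1) give the coupling in closed form for every pair of representations. However large these are, only $r_q$, $r_t$ and their neighbors contribute at order $\xi$.

As a check, take $(\mathbf{14},\mathbf{14})$ with real parameters, and label the sites by their dimensions. Equation (13) gives $(\mathcal CY)_1=20y_1-20y_4$ and $(\mathcal CY)_4=14y_4-5y_1-9y_9$, so

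$$
\Delta=\frac{8y_1-11y_4+3y_9}{2(y_1-y_4)} .
$$

After the change of normalization $y_1\to4y_1/5$, $y_4\to y_4/2$, this is Eq. (21) of [7].

### 4.4 The Rigid Embeddings

An embedding is rigid exactly when $\ell(\mathcal CY)=\mu\,\ell(Y)$ for some $\mu$ and all $Y$.

Suppose that $S$ contains a site other than $r_q$ and $r_t$. The rectangle is connected, and it contains at least one of these two because $\ell\neq0$. We can therefore choose the extra site $s$ next to a member of $S\cap\{r_q,r_t\}$.

Adjacent sites of a square lattice have no common neighbor. So $\ell(\mathcal CI_s)$ consists of a single nonzero term, while $\ell(I_s)=0$, and the embedding is not rigid. This also rules out accidental cancellations among Clebsch–Gordan coefficients. We are left with $S\subseteq\{r_q,r_t\}$.

**One site.** The embedding is automatically rigid, with $\mu=C_L+C_R-2c_r$. Equation (12) requires $k_2=0$. Since the site is $r_t$ or $r_q$, it has $j_L\le1/2$ and is $(0,0)$ or $(1,0)$.

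In the first case $R_R=\mathbf1$ and $R_L=[n,0]$. In the second case $\{b,b'\}=\{0,1\}$ and $\min(a,a')=1$, and we put $n=\max(a,a')$. In both cases $\mu=n(n+3)$.

**Two sites.** Evaluating $\ell(\mathcal CY)/\ell(Y)$ on $I_t$ and on $I_q$ gives, respectively,

$$
C_L+C_R-2c_t+\frac{2\tau_R^2}{d_q}\qquad\text{and}\qquad C_L+C_R-2c_q+\frac{2\tau_L^2}{d_t}.
$$

Rigidity is therefore equivalent to

$$
c_q-c_t=\frac{\tau_L^2}{d_t}-\frac{\tau_R^2}{d_q}.\tag{16}
$$

There are two rectangles to consider.

- If $r_t=(0,0)$ and $r_q=(1,0)$, then $b=b'=0$, $\min(a,a')=1$ and $\tau_{L,R}^2=C_{L,R}$. The condition reads $3=C_L-C_R/4$. One Casimir equals 4, so both do, and $\mu=10$.
- If $r_t=(\frac12,\frac12)$ and $r_q=(\frac12,-\frac12)$, then $b=b'=\min(a,a')=\frac12$. The condition reads $\tau_L=\tau_R$, which forces $a=a'$, and $\mu=4$.

*The complete list of rigid embeddings is therefore as follows.*

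| $(R_L,R_R)$ | Harmonic |
|---|---|
| $([n,0],\mathbf1)$ | $n\geq1$ |
| $([n,0],\mathbf{10})$, $(\mathbf{10},[n,0])$ | $n\geq1$ |
| $([n,1],\mathbf5)$, $(\mathbf5,[n,1])$ | $n\geq1$ |
| $(\mathbf5,\mathbf5)$ | $2$ |
| $(\mathbf4,\mathbf4)$ | $1$ |

Every value in Eq. (10) is realized. The pair $(\mathbf{10},\mathbf{10})$ is absent because it is rigid only when the strong sector has a left-right parity. Appendix B gives the additions to the list in that case.

### 4.5 Bottom Partners

It remains to include $\kappa_g^b$. If $T|b_L\rangle=0$, then $Z$ is constant and $\kappa_g^b=0$.

If $T|b_L\rangle\neq0$, add resonances in the multiplets of $R_L$ with integer $j_L$, and let them mix only with $q_L$. This leaves $Y$ unchanged. It adds $w\,\Pi$ to $W$, where $\Pi$ projects on those multiplets and $w>0$ is arbitrary. Since $T$ changes $j_L$ by one half, $Z$ increases by $w\,\theta^2\|T|b_L\rangle\|^2+O(\theta^4)$. Consequently

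$$
\delta\kappa_g=\frac{w\,\|T|b_L\rangle\|^2}{Z(0)}\,\xi+O(\xi^2),\tag{17}
$$

and the coefficient can be made as large as we wish.

We now find all embeddings with $T|b_L\rangle=0$. Let $L_{ij}$ generate rotations, with $T=L_{45}$. The state $|b_L\rangle$ is an eigenvector of $L_{34}=T_L^3-T_R^3$. Taking commutators shows that $L_{35}$ and $L_{34}$ also annihilate it. Thus $T_R^3=-1/2$ and $X=2/3$.

The state is invariant under a rotation by $\pi$ in the 45 plane, which exchanges $SU(2)_L$ and $SU(2)_R$. It therefore lies in the bidoublet $(1,0)$, where it is the vector $e_1\pm ie_2$.

The tensor $e_4\otimes(e_1\pm ie_2)$ has nonzero symmetric traceless, self-dual and anti-self-dual parts. Hence $T|b_L\rangle$ has a component in each of $(2,0)$, $(1,1)$ and $(1,-1)$ that belongs to $R_L$. None of them can be present, which leaves $R_L=\mathbf5$. Conversely, $T$ does annihilate $b_L$ in the $\mathbf5_{2/3}$, as noted in [5].

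Combining this with Section 4.4 settles the question for all irreducible embeddings. *The full $Hgg$ coupling is suppressed at order $\xi$ for every spectrum if and only if*

$$
\boxed{\ q_L\in\mathbf5_{2/3}\quad\text{and}\quad t_R\in\mathbf1,\ \mathbf5\ \text{or}\ [n,1]\ }\tag{18}
$$

*In these cases $\kappa_g$ is given by Eq. (11), with harmonic $1$, $2$ and $n$ respectively. In every other case the coefficient of $\xi$ in $\kappa_g$ is unbounded above.*

## 5 Larger Cosets

With additional Goldstone bosons, Eq. (5) still holds, but it no longer reduces to an equation in $\theta$ alone. We first show in a model that this allows an enhancement, and then prove that it always does.

### 5.1 An $SU(2N)/Sp(2N)$ Model

Take $N\ge3$. The coset and charge assignments for $N=3$ are those studied in [15]. The first pair of indices is an $SU(2)_L$ doublet, and each remaining pair carries hypercharges $\pm1/2$. With $\epsilon=i\sigma_2$, the vacuum is

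$$
\Sigma(\theta)=\begin{pmatrix}\epsilon\cos\theta&\mathbf 1_2\sin\theta\\-\mathbf 1_2\sin\theta&-\epsilon\cos\theta\end{pmatrix}\oplus\epsilon\oplus\dots\oplus\epsilon ,\qquad v=f\sin\theta .
$$

Both $q_L$ and $t_R$ are embedded in the two-index antisymmetric representation with $X=2/3$. In terms of matrix units $E_{ij}$, we choose

$$
Q^t=E_{13}-E_{31},\qquad Q^b=E_{23}-E_{32},\qquad \mathcal T=\epsilon\oplus(-\epsilon)\oplus z\epsilon\oplus\dots\oplus z\epsilon ,
$$

with $z$ real. We use the inner product $\langle A,B\rangle=\frac12\mathrm{tr}A^\dagger B$.

Under $Sp(2N)$ this representation contains a singlet and one other irreducible multiplet. For any number of resonances, $DYD^\dagger$ and $DWD^\dagger$ are therefore combinations of the identity and $|\Sigma\rangle\langle\Sigma|$. The identity drops out of $m$ because $\langle Q^\alpha,\mathcal T\rangle=0$. The embedding is rigid, with

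$$
m\propto\langle Q^t,\Sigma\rangle\langle\Sigma,\mathcal T\rangle=\sin\theta\,(2\cos\theta+\zeta),\qquad\zeta=(N-2)z .
$$

Since $\langle Q^b,\Sigma(\theta)\rangle=0$, the bottom partners do not contribute. The full coupling is

$$
\kappa_g=\cos\theta-\frac{2\sin^2\theta}{2\cos\theta+\zeta},\qquad\Delta=\frac12+\frac2{2+\zeta}.\tag{19}
$$

*For $-6<\zeta<-2$ the coupling is enhanced, whatever the masses and mixings of the partners.* This already happens for $SU(6)/Sp(6)$.

No continuous parameter is needed. At $z=-1$ the spurion $\mathcal T$ is unitary, and it is singled out by its invariance under a conjugate $Sp(2N)$ subgroup. For $N=5,6,7$ this choice gives

$$
\kappa_g\simeq1+\tfrac32\xi,\qquad 1+\tfrac12\xi,\qquad 1+\tfrac16\xi .
$$

The model avoids the drawbacks of both mechanisms in [5]. It needs no light partners. If the three up-type quarks share the directions $Q$ and $\mathcal T$, their mass matrix is a constant matrix times one function of $\theta$. There is then no Higgs-mediated flavor violation at leading order in the mixings [6].

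It is also consistent to set the other Goldstone fields to zero. All couplings preserve a $U(N-2)$ acting on the last $N-2$ pairs. The only neutral singlets of this symmetry, besides $h$ and the eaten field, are two phases. These are odd under $\Sigma\to\Sigma^*$, so for real couplings they have neither tadpoles nor mixing with $h$. Whether this configuration is the minimum depends on the full potential, including constituent masses, which we do not study.

### 5.2 Arbitrary Symmetric Cosets

Let $G/H$ be an irreducible symmetric space of compact type, with $G$ simply connected and $H$ connected. Let $\mathfrak p$ be the space of Goldstone fields, and $\mathfrak p_H\subseteq\mathfrak p$ the four-dimensional subspace of the Higgs doublet.

**Dimension four.** The only cosets are $S^4$, treated above, and $SU(3)/U(2)$. The latter has the metric

$$
d\theta^2+\sin^2\theta\,(\omega_1^2+\omega_2^2+\cos^2\theta\,\omega_3^2),
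$$

where $\omega_i$ is the unit frame on $S^3$. Again $v=f\sin\theta$, and Eq. (6) becomes

$$
-m''-(3\cot\theta-\tan\theta)\,m'+\frac{2+\sec^2\theta}{\sin^2\theta}\,m=\mu\,m ,
$$

with eigenvalues $\mu=4n(n+2)$, $n\ge1$. The regular solution starts as $\theta+(4-\mu)\theta^3/12$. This gives $\Delta=(\mu-3)/6\ge3/2$, which is again a suppression.

**Dimension greater than four.** We use the Cartan–Helgason theorem and standard properties of symmetric spaces [16], in the following form.

1. Each irreducible space $V_\lambda$ of functions on $G/H$ consists of the matrix elements $\langle w|D(U)|v_0\rangle$ of a representation whose $H$-invariant vector $v_0$ is unique up to scale.
2. The highest weights $\lambda$ are the points of a full-rank lattice that lie in a Weyl chamber of $\mathfrak p$. Every $H$-orbit in $\mathfrak p$ meets the closed chamber.
3. The highest weight function $\varphi\in V_\lambda$ can be normalized to 1 at the origin, where its gradient is $i\lambda$. Its power $\varphi^n$ belongs to $V_{n\lambda}$.

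By the first property, any doublet of functions in $V_\lambda$ with the right hypercharge is the mass function of a rigid embedding. We simply take $R_R$ trivial and identify $|q^\alpha\rangle$ with the corresponding vectors $w^\alpha$. On $\mathfrak p_H$, this doublet has the expansion

$$
m^\alpha=\tilde{\mathsf H}^\alpha\,\big(A+B\,|\mathsf H|^2+\dots\big),
$$

where $\mathsf H$ is the Higgs field in normal coordinates and $\tilde{\mathsf H}$ its conjugate. The relation between $v$ and $h$ is fixed by the coset, so $\Delta$ is a nonconstant affine function of $\mathrm{Re}(B/A)$. We must show that $B/A$ can be chosen freely.

For a function $F$, form the two vectors $\partial_iF(0)$ and $\partial_i\partial_j\partial_jF(0)$, with $i,j$ running over $\mathfrak p_H$. Project them onto the hypercharge component relevant to $m^\alpha$, an operation we denote by a superscript $+$. This defines two maps

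$$
\mathcal D,\ \mathcal E:\ V_\lambda\to\mathbb C^2 .
$$

They commute with the electroweak group, and they measure $A$ and $B$.

Suppose they are linearly independent. By Schur's lemma the pair $(\mathcal D,\mathcal E)$ is then onto $\mathbb C^2\oplus\mathbb C^2$, and it has a right inverse commuting with the electroweak group. Both $A$ and $B$ are then arbitrary. It is therefore enough to find one representation on which $\mathcal D$ and $\mathcal E$ are independent.

Let $\mathsf P$ be the orthogonal projector onto $\mathfrak p_H$. Since $H$ acts irreducibly on $\mathfrak p$ and $\mathfrak p_H\ne\mathfrak p$, the function $|\mathsf Pp|^2$ of $p\in\mathfrak p$ is not $H$-invariant. The rays through the weights are dense in the chamber, so this function is nonconstant on the orbit of some weight $\lambda$. The orbit is connected, and it therefore contains points $p_1,p_2$ with

$$
0<|\mathsf Pp_1|<|\mathsf Pp_2| .
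$$

Rotating $\varphi$ by elements of $H$ produces functions $\varphi_1,\varphi_2\in V_\lambda$ with gradients $ip_1$ and $ip_2$. Their powers lie in $V_{n\lambda}$. Differentiating $\varphi_k^n=\exp(n\log\varphi_k)$ gives

$$
\begin{aligned}
\mathcal D\varphi_k^n&=in\,(\mathsf Pp_k)^+,\\
\mathcal E\varphi_k^n&=-in^3\,|\mathsf Pp_k|^2\,(\mathsf Pp_k)^++n^2u_k+n\,u_k' ,
\end{aligned}\tag{20}
$$

where $u_k$ and $u_k'$ do not depend on $n$. Because $\mathsf Pp_k$ is real and nonzero, $(\mathsf Pp_k)^+\neq0$. In particular, $\mathcal D$ does not vanish on $V_{n\lambda}$.

If the two maps are dependent on $V_{n\lambda}$, then $\mathcal E=\gamma_n\mathcal D$ there. Taking the inner product of Eq. (20) with $(\mathsf Pp_k)^+$, we find that $\gamma_n$ must equal the values at $n$ of two quadratic polynomials, one for each $k$. Their leading coefficients are $-|\mathsf Pp_1|^2$ and $-|\mathsf Pp_2|^2$, which differ. They can agree for at most two values of $n$. The maps are thus independent on at least one of $V_\lambda$, $V_{2\lambda}$ and $V_{3\lambda}$.

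This completes the proof. *A single invariant forces the top-sector $Hgg$ coupling to be suppressed at order $\xi$ if and only if $\dim G/H=4$. On every larger irreducible compact symmetric coset containing the Higgs, each real value of $\Delta$ is realized by a rigid embedding in irreducible representations.* The value is set by the direction of the spurion, and the resonance spectrum does not affect it.

One extra singlet is enough. On $SO(6)/SO(5)$ [17], with unit vector $(x_1,\dots,x_4,\eta,\sigma)$ and $\rho^2=\sum_{i\le4}x_i^2$, the cubic

$$
m^\alpha=\tilde x^\alpha\left[\sigma^2+\beta\rho^2-(1+6\beta)\eta^2\right]
$$

is harmonic for every $\beta$. It describes $q_L$ in the $\mathbf{50}$ with a singlet $t_R$, and it preserves $\eta\to-\eta$. At $\eta=0$ it gives $\Delta=\frac52-2\beta$, an enhancement for $\beta>5/4$.

## 6 Conclusion

The factorization found in [5] is the statement that the top mass determinant is a single harmonic on the coset. For $SO(5)/SO(4)$ this forces the discrete, suppressed values of Eq. (10). We have listed the irreducible embeddings that realize them, and Eq. (15) gives the coupling for the rest. Once bottom partners are included, only the embeddings in Eq. (18) exclude an enhancement.

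The suppression depends on the absence of extra Goldstone bosons. On every larger irreducible symmetric coset, a single invariant can enhance the top-sector coupling, and the $SU(2N)/Sp(2N)$ model does so for the full coupling with arbitrarily heavy partners. An excess in gluon fusion would therefore not by itself imply a second Yukawa structure or light custodians.

These results concern the one-loop, low-energy coupling at a given vacuum. Finding the potentials that select the vacua of Section 5 remains a model-building question.

## Appendix A: Representations of $SO(5)$

Irreducible representations are labeled $[a,b]$, with $a\ge b\ge0$ both integer or both half-integer. The Casimir is $C=a(a+3)+b(b+1)$. The smallest cases are

$$
[\tfrac12,\tfrac12]=\mathbf4,\qquad [n,0]=\mathbf5,\mathbf{14},\mathbf{30},\dots,\qquad [n,1]=\mathbf{10},\mathbf{35},\mathbf{81},\dots
$$

We use the branching rule and matrix elements of Gelfand and Tsetlin [18]. The representation $[a,b]$ contains each $SO(4)$ multiplet $r=(k_1,k_2)$ with $a\ge k_1\ge b\ge|k_2|$ exactly once, with the labels running in integer steps. Its spins, dimension and Casimir are

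$$
j_{R,L}=\tfrac12(k_1\pm k_2),\qquad d_r=(k_1+1)^2-k_2^2,\qquad c_r=k_1(k_1+2)+k_2^2 .
$$

The broken generators $T_i=L_{i5}$ connect only nearest neighbors. Their block between $r$ and $s$ is $\tau_{rs}K_i^{rs}$. The matrices $K_i^{rs}$ do not depend on $[a,b]$ and are normalized by $\sum_i\mathrm{tr}\,K_i^{rs}K_i^{rs\dagger}=1$. The reduced elements are

$$
\tau_{rs}^2=\tfrac12\left|\big(u^2-(a+\tfrac32)^2\big)\big(u^2-(b+\tfrac12)^2\big)\right| .\tag{A.1}
$$

Here $u=k_1+\frac32$ for the link from $(k_1,k_2)$ to $(k_1+1,k_2)$, and $u=k_2+\frac12$ for the link to $(k_1,k_2+1)$.

They are nonzero on every link inside the representation and vanish on links leaving it. They satisfy $\sum_s\tau_{rs}^2=d_r(C-c_r)$, as required by $\sum_iT_i^2=C-c_r$. The links entering Eq. (15) form no closed loop, so any phase convention can be absorbed into the $I_r$.

## Appendix B: Left-Right Parity

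The $Z\bar bb$ coupling is usually protected by enlarging $SO(4)$ to $O(4)$ and placing $q_L$ in the bidoublet with $X=2/3$ [19]. The role of this parity is discussed in [20]. We classify the rigid embeddings in this setting, where $r_q=(1,0)$ and $b,b'\in\{0,1\}$.

Since $O(5)=SO(5)\times\{\pm1\}$, the parity requires $Y$ to have a definite sign under conjugation by $g_0=\mathrm{diag}(1,-1,-1,-1,-1)$. This operation commutes with $\mathcal C$ and reflects $k_2\to-k_2$.

Because $\mathcal C$ links the sites with $k_2=0$, they all have the same sign. If $\min(b,b')=0$, the parity therefore keeps every $Y$ or none, and nothing new arises.

Now let $b=b'=1$, so that $r_t=(1,1)$. For either sign, one combination $J_k$ of $I_{(k,1)}$ and $I_{(k,-1)}$ is allowed. If $\min(a,a')\ge2$, then $\ell(J_2)=0$ and $\ell(\mathcal CJ_2)\neq0$, so the embedding is not rigid. If $\min(a,a')=1$, there are two cases.

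- **The parity forbids $I_q$.** Only $J_1$ remains. The embedding is rigid, with $\mu=C_L+C_R-8=n(n+3)$ and $n=\max(a,a')$.
- **The parity allows $I_q$.** The two sites in $J_1$ contribute equally to $(\mathcal CJ_1)_q$, which doubles the last term of Eq. (16). The condition becomes $-1=\tau_L^2/3-\tau_R^2/2$, with $\tau_L^2=(a+1)(a+2)$ and $\tau_R^2=(a'+1)(a'+2)$. Its only solution with $\min(a,a')=1$ is $a=a'=1$, and then $\mu=10$.

The parity thus adds $([n,1],\mathbf{10})$ and $(\mathbf{10},[n,1])$ with harmonic $n$ in the first case. In the second it adds the familiar $(\mathbf{10},\mathbf{10})$ model with harmonic 2. Equation (18) is unchanged, since $b=0$ there and the resonances added in Section 4.5 respect the parity.

## References

[1] D. B. Kaplan and H. Georgi, Phys. Lett. B136 (1984) 183; K. Agashe, R. Contino and A. Pomarol, hep-ph/0412089.

[2] D. B. Kaplan, Nucl. Phys. B365 (1991) 259.

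[3] A. Falkowski, arXiv:0711.0828.

[4] I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413; I. Low and A. Vichi, arXiv:1010.2753.

[5] A. Azatov and J. Galloway, arXiv:1110.5646.

[6] K. Agashe and R. Contino, arXiv:0906.1542.

[7] M. Montull, F. Riva, E. Salvioni and R. Torre, arXiv:1308.0559.

[8] M. Carena, L. Da Rold and E. Pontón, arXiv:1402.2987.

[9] D. Liu, I. Low and C. E. M. Wagner, arXiv:1703.07791.

[10] A. Banerjee, G. Bhattacharyya, N. Kumar and T. S. Ray, arXiv:1712.07494.

[11] C. Delaunay, C. Grojean and G. Perez, arXiv:1303.5701.

[12] G. Durieux, M. McCullough and E. Salvioni, arXiv:2110.06941.

[13] C. G. Callan, S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2247.

[14] J. Ellis, M. K. Gaillard and D. V. Nanopoulos, Nucl. Phys. B106 (1976) 292; M. A. Shifman, A. I. Vainshtein, M. B. Voloshin and V. I. Zakharov, Sov. J. Nucl. Phys. 30 (1979) 711.

[15] C. Cai, G. Cacciapaglia and H.-H. Zhang, arXiv:1805.07619.

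[16] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Ch. V, §4.

[17] B. Gripaios, A. Pomarol, F. Riva and J. Serra, arXiv:0902.1483.

[18] I. M. Gelfand and M. L. Tsetlin, Dokl. Akad. Nauk SSSR 71 (1950) 1017.

[19] K. Agashe, R. Contino, L. Da Rold and A. Pomarol, hep-ph/0605341.

[20] J. Mrazek, A. Pomarol, R. Rattazzi, M. Redi, J. Serra and A. Wulzer, arXiv:1105.5403; A. Azatov, R. Contino, A. Di Iura and J. Galloway, arXiv:1308.2676.
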